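\documentclass{amsart}
\usepackage{amssymb, amsmath, url}
\usepackage{mathabx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\re}{\upharpoonright}
\newcommand{\conc}{{}^\frown}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bGc}{\widecheck{\mathbf{\Gamma}}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bLc}{\widecheck{\mathbf{\Lambda}}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\Diff}{\mathsf{D}}
\newcommand{\PU}{\mathsf{PU}}
\newcommand{\Pred}{\mathsf{Pred}}
\newcommand{\Ne}{\mathsf{N}}
\newcommand{\dom}{\mathsf{dom}}
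\newcommand{\ran}{\mathsf{ran}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title[A short proof of the classification of homogeneous spaces]{A short proof of the classification of the zero-dimensional homogeneous spaces under determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Extending work of van Engelen on Borel spaces, Medini used determinacy to classify the zero-dimensional homogeneous separable metrizable spaces in terms of Wadge class and Baire category. We give a short proof of this classification, covering both existence and uniqueness, under the same level-by-level hypotheses. The only consequences of determinacy that we quote are the Baire property, Wadge's Lemma and the Martin--Monk theorem. The structure theory of Wadge classes is replaced by Baire category arguments about sets that have the same Wadge class in every non-empty open set.
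\end{abstract}

\maketitle

\tableofcontents

Our base theory is $\ZF+\DC$. Spaces are separable and metrizable, and zero-dimensional spaces are non-empty. We fix once and for all a nice topological pointclass $\bS$ such that $\Det(\bS(\omega^\omega))$ holds (see \S\ref{subsection_determinacy}).

\section{Introduction}

\subsection{History}

A space is \emph{homogeneous} if its group of homeomorphisms acts transitively on it. The zero-dimensional homogeneous Borel spaces were classified by van Engelen \cite{van_engelen}. Above the class $\Delta(\Diff_\omega(\bS^0_2))$, he combined Louveau's description of the Borel Wadge classes \cite{louveau} with a theorem of Steel \cite{steel}, which turns Wadge equivalences into homeomorphisms. Carroy, Medini and M\"uller \cite{cmm_homogeneous} extended the uniqueness half of this result beyond the Borel sets. Medini then settled the existence half, and obtained the following theorem (see \cite[Theorem 6.17]{medini}). All the terminology is explained in \S\ref{section_preliminaries}.

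\begin{theorem}[Medini]\label{theorem_main}
Let $\bG\subseteq\bS(\omega^\omega)$ be a good Wadge class. Consider the zero-dimensional homogeneous spaces of exact complexity $\bG$, up to homeomorphism.
\begin{enumerate}
\item If $\ell(\bG)\geq 2$, or if $\ell(\bG)=1$ and $t(\bG)=3$, then there are precisely two of them: a meager one and a Baire one.
\item If $\ell(\bG)=1$ and $t(\bG)\in\{1,2\}$, then there is precisely one. It is Baire if $\bG$ has the separation property, and it is meager otherwise.
\end{enumerate}
\end{theorem}

The proof in \cite{medini}, which is the only one that we know of, rests on the structure theory developed in \cite{cmm_constructing}: relativization, Hausdorff operations, the Expansion Theorem, and Louveau's analysis of the classes of level $0$ by separated differences. It also uses the theorems of Steel and Van Wesep on the separation property, preservation theorems for type and separation under separated differences, a construction of semifilters, and the uniqueness theorem of \cite{cmm_homogeneous}.

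\subsection{Our results}

We will prove Theorem \ref{theorem_main} without these tools. Apart from textbook facts about Polish spaces, we quote only the three classical results collected in Theorem \ref{theorem_classical}. In particular, we prove the required version of Steel's homeomorphism theorem.

Call a set \emph{uniform} if it has the same Wadge class in every non-empty open subset of the ambient space. By well-foundedness, every set is uniform somewhere, and a classical argument shows that uniform sets are non-selfdual. This gives a method for proving that a set belongs to a class $\bG$. If it did not, Wadge's Lemma would reduce a uniform set of class $\bGc$ to it, and a contradiction follows once that uniform set is shown to be in $\bG$ on a single open set. Both closure properties that we need take a few lines in this way (see Lemma \ref{lemma_gluing} and Theorem \ref{theorem_closure}). The classification then comes down to deciding which classes are generated by a meager uniform set. We decide this by spreading copies of given sets over a dense family of nowhere dense closed sets (see \S\ref{subsection_type}).

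Several ingredients are not new. Uniformity is essentially Steel's notion of being ``everywhere properly $\bG$'' \cite{steel}, and it is closely related to initializability (see \cite{duparc} and \cite{kihara_montalban}). The choice of an open set of minimal complexity also appears in \cite{medini_vidnyanszky}. Lemma \ref{lemma_nonselfdual} is a case of the Steel--Van Wesep theorem on selfdual sets, Theorem \ref{theorem_closure} is a form of \cite[Theorem 12.4]{cmm_homogeneous}, and \S\ref{subsection_steel} follows Harrington and Steel. The plan of passing from homogeneous spaces to Steel's theorem is van Engelen's. What we believe to be new is the proof of Theorem \ref{theorem_closure}, together with the direct route from Lemma \ref{lemma_gluing} to level, type and separation in \S\ref{subsection_type}.

We also reprove that Theorem \ref{theorem_main} accounts for every zero-dimensional homogeneous $\bS$ space above $\Delta(\Diff_\omega(\bS^0_2))$. As in \cite{medini}, the spaces of lower complexity are left to \cite{van_engelen}. We do not revisit the results of \cite{medini} on filters and semifilters.

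\subsection{Organization of the paper}

Definitions and three elementary lemmas are in \S\ref{section_preliminaries}. Uniform sets are introduced in \S\ref{section_uniform}, and \S\ref{section_closure} contains the remaining Wadge theory. Homogeneity enters only in \S\ref{section_homogeneous}, where Theorem \ref{theorem_main} is proved.

\section{Preliminaries}\label{section_preliminaries}

\subsection{Terminology and notation}\label{subsection_terminology}

We follow \cite{kechris}. We write $X\approx Y$ if $X$ and $Y$ are homeomorphic, $\neg A$ for the complement of $A$ in the ambient space, and $\Ne_s$ for the basic clopen set determined by a finite sequence $s$. A space is \emph{meager} if it is meager in itself, and \emph{Baire} if none of its non-empty open subsets is meager. The following facts will be used freely (see \cite[2.8, 3.11, 7.4 and 7.8]{kechris}). The Polish subspaces of a Polish space are its $\bP^0_2$ subsets. Every zero-dimensional space embeds in $2^\omega$, and it is homeomorphic to $2^\omega$ if it is compact and has no isolated points. Every zero-dimensional Polish space embeds in $\omega^\omega$ as a closed set, and every non-empty closed subset of $\omega^\omega$ is a retract.

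Let $Z$ and $W$ be zero-dimensional Polish spaces, let $A\subseteq Z$, and let $B\subseteq W$. A \emph{reduction} of $(Z,A)$ to $(W,B)$ is a continuous $f:Z\longrightarrow W$ with $f^{-1}[B]=A$. The \emph{class} of $(Z,A)$ is
$$
[Z,A]=\{f^{-1}[A]:f:\omega^\omega\longrightarrow Z\text{ is continuous}\}.
$$
For a $\bP^0_2$ subset $Y$ of $Z$, we abbreviate $(Y,A\cap Y)$ to $(Y,A)$. Thus $[Y,A]\subseteq[Z,A]$, where $[\varnothing,A]=\varnothing$.

A \emph{Wadge class} is a collection of the form $[\omega^\omega,C]$. If $Z$ is closed in $\omega^\omega$ and $\rho:\omega^\omega\longrightarrow Z$ is a retraction, then $(Z,A)$ and $(\omega^\omega,\rho^{-1}[A])$ reduce to each other, and $\rho^{-1}[A]$ agrees with $A$ on $Z$. So every $[Z,A]$ is a Wadge class, and $(Z,A)$ reduces to $(W,B)$ iff $[Z,A]\subseteq[W,B]$.

Given a Wadge class $\bG$, set $\bGc=\{\neg A:A\in\bG\}$ and $\Delta(\bG)=\bG\cap\bGc$. The class $\bG$ is \emph{selfdual} if $\bG=\bGc$. It has the \emph{separation property} if for all disjoint $A_0,A_1\in\bG$ there is $D\in\Delta(\bG)$ with $A_0\subseteq D\subseteq\neg A_1$.

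\subsection{Determinacy}\label{subsection_determinacy}

A nice topological pointclass (see \cite[Definition 3.1]{cmm_constructing}) assigns to each space $Z$ a Boolean algebra $\bS(Z)$ of subsets of $Z$ that contains the Borel sets, in such a way that preimages of $\bS$ sets under Borel functions are $\bS$ sets. The definition has one more clause, which we will not need. The Borel sets, the projective sets and the class of all sets are examples. The hypothesis $\Det(\bS(\omega^\omega))$ says that all games on $\omega$ with payoff in $\bS(\omega^\omega)$ are determined.

By a \emph{pair} we mean $(Z,A)$, where $Z$ is a zero-dimensional Polish space and $A\in\bS(Z)$. From now on, all Wadge classes are assumed to be contained in $\bS(\omega^\omega)$. For the following results, see \cite[\S8.H, Theorems 21.14 and 21.15]{kechris}, or \cite[\S3 and \S4]{cmm_constructing} for the level-by-level statements.

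\begin{theorem}\label{theorem_classical}
The following statements hold.
\begin{enumerate}
\item If $(Z,A)$ is a pair, then $A$ has the Baire property in $Z$.
\item \emph{(Wadge's Lemma)} If $\bG$ and $\bL$ are Wadge classes, then $\bG\subseteq\bL$ or $\bLc\subseteq\bG$.
\item \emph{(Martin, Monk)} The Wadge classes are well-founded under $\subsetneq$.
\end{enumerate}
\end{theorem}

By Wadge's Lemma, if $\bG$ is non-selfdual, then a Wadge class is properly contained in $\bG$ iff it is contained in $\Delta(\bG)$.

\subsection{Level, good classes and type}\label{subsection_level}

Let $\PU_\xi(\bG)$ consist of the sets $\bigcup_{n\in\omega}(A_n\cap P_n)$, where each $A_n\in\bG$ and the $P_n$ are pairwise disjoint $\bD^0_{1+\xi}$ sets that cover $\omega^\omega$. The \emph{level} is defined by writing $\ell(\bG)\geq\xi$ if $\PU_\xi(\bG)=\bG$, and $\ell(\bG)=1$ if $\ell(\bG)\geq 1$ holds while $\ell(\bG)\geq 2$ fails. These conditions are invariant under duality. Set
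$$
\NN=\{\bG:\bG\text{ is a non-selfdual Wadge class and }\ell(\bG)\geq 1\}.
$$

\begin{lemma}\label{lemma_level}
A Wadge class $\bG$ satisfies $\ell(\bG)\geq 1$ iff it contains every $A\subseteq\omega^\omega$ such that $\omega^\omega$ is covered by countably many closed sets $F$ with $[F,A]\subseteq\bG$.
\end{lemma}
\begin{proof}
Given such a cover $\{F_n:n\in\omega\}$, the set $A$ agrees with a member of $\bG$ on each of the $\bD^0_2$ sets $F_n\setminus\bigcup_{k<n}F_k$, so $A\in\PU_1(\bG)$. Conversely, every member of $\PU_1(\bG)$ admits such a cover, as $\bD^0_2$ sets are countable unions of closed sets.
\end{proof}

The class $\Diff_\omega(\bS^0_2)$ consists of the sets $\bigcup_{n\text{ odd}}(A_n\setminus\bigcup_{k<n}A_k)$, where each $A_n\in\bS^0_2(\omega^\omega)$. A Wadge class $\bG$ is \emph{good} if $\bG\in\NN$ and $\Delta(\Diff_\omega(\bS^0_2))\subseteq\bG$. The dual of a good class is good. A zero-dimensional space has \emph{exact complexity} $\bG$ if it is homeomorphic to some $X\subseteq\omega^\omega$ with $[\omega^\omega,X]=\bG$.

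Let $\BB(Z)$ be the Boolean algebra generated by $\bS^0_2(Z)$. This is the union of the finite levels of the difference hierarchy over $\bS^0_2(Z)$ (see \cite[\S22.E]{kechris}), so $\BB(\omega^\omega)\subseteq\Delta(\Diff_\omega(\bS^0_2))$. In particular, every good class contains $\BB(\omega^\omega)$.

\begin{lemma}\label{lemma_good}
If $\bG\in\NN$ is not good, then $\bG\subseteq\BB(\omega^\omega)$.
\end{lemma}
\begin{proof}
Suppose that $\bG\nsubseteq\BB(\omega^\omega)$. Then $\BB(\omega^\omega)\subseteq\bG$ by Wadge's Lemma. Let $A\in\Delta(\Diff_\omega(\bS^0_2))$. The $\bS^0_2$ sets used to represent $A$ and $\neg A$ as members of $\Diff_\omega(\bS^0_2)$ together cover $\omega^\omega$, and on each of them $A$ agrees with a member of $\BB(\omega^\omega)$. Writing them as countable unions of closed sets, we get $A\in\bG$ from Lemma \ref{lemma_level}. So $\bG$ is good.
\end{proof}

For $\bG\in\NN$, set
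$$
\Pred(\bG)=\{\bL\in\NN:\bL\subsetneq\bG\}=\{\bL\in\NN:\bL\subseteq\Delta(\bG)\},
$$
ordered by inclusion. It is closed under duality, and $\Pred(\bG)=\Pred(\bGc)$. If $\ell(\bG)=1$, then the \emph{type} $t(\bG)$ is $0$ if $\Pred(\bG)$ is empty, $1$ if it has a maximal element, $2$ if it has a strictly increasing cofinal $\omega$-sequence, and $3$ otherwise. Type $0$ does not occur for good classes, since they have $\{\varnothing\}$ as a predecessor.

\begin{lemma}\label{lemma_type}
Let $\bG$ be good, with $\ell(\bG)=1$. Then $t(\bG)\in\{1,2\}$ iff $\Pred(\bG)$ has a countable cofinal subset.
\end{lemma}
\begin{proof}
By Wadge's Lemma, two members of $\Pred(\bG)$ are either comparable or dual to each other, and a member that properly contains $\bL$ also properly contains $\bLc$. So if $\bL$ is maximal, then $\{\bL,\bLc\}$ is cofinal. If there is no maximal element, then any two members are properly contained in a third. In this case, a countable cofinal subset exists iff a strictly increasing cofinal sequence does.
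\end{proof}

\section{Wadge theory: uniform pairs}\label{section_uniform}

\subsection{Definition and basic properties}\label{subsection_uniform}

The whole proof is organized around the following notion.

\begin{definition}
A pair $(Z,A)$ is \emph{uniform} if $[V,A]=[Z,A]$ for every non-empty open $V\subseteq Z$. A Wadge class is \emph{meagerly generated} if it is the class of a uniform pair $(Z,A)$ such that $A$ is meager in $Z$.
\end{definition}

Uniformity is preserved by replacing $A$ with $\neg A$, and by passing to a non-empty open subset of $Z$.

\begin{lemma}\label{lemma_somewhere}
Let $(Z,A)$ be a pair.
\begin{enumerate}
\item There is a non-empty clopen $V\subseteq Z$ such that $(V,A)$ is uniform.
\item $Z$ is covered by countably many closed sets $F$ such that $(F,A)$ is uniform.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose a non-empty clopen $V$ such that $[V,A]$ is minimal. For (2), let $U$ be the union of all open sets that can be covered by countably many closed sets $F$ with $(F,A)$ uniform. By the Lindel\"of property, $U$ can itself be covered in this way. If $U\neq Z$, then (1) applied to $(Z\setminus U,A)$ gives an open $O$ such that $F=O\setminus U$ is non-empty and closed, and $(F,A)$ is uniform. Since $O\subseteq F\cup U$, the definition of $U$ gives $O\subseteq U$, a contradiction.
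\end{proof}

The next lemma is a special case of \cite[Theorem 3.1]{van_wesep}. Its proof is the usual flip set argument, which goes back to Martin and Monk (see also \cite{andretta_martin}).

\begin{lemma}[Steel, Van Wesep]\label{lemma_nonselfdual}
The class of a uniform pair is non-selfdual.
\end{lemma}
\begin{proof}
Suppose that $(Z,A)$ is uniform and $[Z,A]=[Z,\neg A]$. Then both $(Z,A)$ and $(Z,\neg A)$ reduce to $(V,A)$ for every non-empty open $V$. Fix a complete metric on $Z$. Recursively choose non-empty open sets $V_k$ and continuous functions $g^0_k,g^1_k:Z\longrightarrow V_k$ such that
$$
(g^0_k)^{-1}[A]=A\quad\text{and}\quad(g^1_k)^{-1}[A]=\neg A,
$$
taking $V_k$ so small that its image under each of the finitely many functions $g^{i_n}_n\circ\cdots\circ g^{i_{k-1}}_{k-1}$, where $n<k$, has diameter at most $2^{-k}$.

For $z\in 2^\omega$ and $n\in\omega$, the sets $(g^{z(n)}_n\circ\cdots\circ g^{z(k)}_k)[Z]$ for $k>n$ are decreasing, and have diameter at most $2^{-k}$. So their closures shrink to a point $x_n(z)$. This point depends continuously on $z$, it does not depend on $z\re n$, and
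$$
x_n(z)=g^{z(n)}_n(x_{n+1}(z)).
$$
If $z$ and $z'$ differ only at $n$, then $x_{n+1}(z)=x_{n+1}(z')$, so exactly one of $x_n(z)$ and $x_n(z')$ is in $A$. Hence exactly one of $x_0(z)$ and $x_0(z')$ is in $A$. In other words, flipping any one coordinate exchanges $E=x_0^{-1}[A]$ with $\neg E$. But $E\in\bS(2^\omega)$ has the Baire property, so one of $E$ and $\neg E$ is comeager in some $\Ne_s$. Flipping coordinate $|s|$ shows that both are, which is impossible.
\end{proof}

\subsection{Gluing}\label{subsection_gluing}

Here is the first application of the method described in the introduction.

\begin{lemma}\label{lemma_gluing}
Let $\bG$ be the class of a uniform pair, and let $A\subseteq\omega^\omega$. Let $\FF$ be a countable family of closed subsets of $\omega^\omega$ such that $[F,A]\subseteq\bG$ for all $F\in\FF$. Then $A\in\bG$ in each of the following cases:
\begin{enumerate}
\item $\FF$ covers $\omega^\omega$,
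\item $\FF$ covers $A$, and $\bG$ is meagerly generated.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a uniform pair $(W,B)$ of class $\bG$, with $B$ meager in case (2). Piecing together the reductions of the $(F,A)$ to $(W,B)$, and sending any uncovered points to a fixed point of $\neg B$, we see that $A$ is a Borel preimage of $B$. So $A\in\bS(\omega^\omega)$.

Suppose that $A\notin\bG$. By Wadge's Lemma, there is a reduction $f$ of $(W,\neg B)$ to $(\omega^\omega,A)$. The closed sets $f^{-1}[F]$ for $F\in\FF$ cover $W$ in case (1), and they cover the comeager set $\neg B$ in case (2). By the Baire category theorem, some $f^{-1}[F]$ contains a non-empty open set $V$. Then
$$
\bGc=[V,\neg B]\subseteq[F,A]\subseteq\bG,
$$
contrary to Lemma \ref{lemma_nonselfdual}.
\end{proof}

\begin{theorem}\label{theorem_uniform}
The members of $\NN$ are precisely the classes of uniform pairs. Moreover, if $\bG\in\NN$, then at least one of $\bG$ and $\bGc$ is meagerly generated.
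\end{theorem}
\begin{proof}
The class of a uniform pair is in $\NN$ by Lemmas \ref{lemma_nonselfdual}, \ref{lemma_gluing} and \ref{lemma_level}. Conversely, let $\bG=[\omega^\omega,C]\in\NN$. By Lemma \ref{lemma_somewhere}, we can cover $\omega^\omega$ by countably many closed sets $F$ such that $(F,C)$ is uniform. Since $C\notin\bGc$, Lemma \ref{lemma_level} shows that $[F,C]\nsubseteq\bGc$ for one of these sets. Then $[F,C]=\bG$ by Wadge's Lemma. Finally, by the Baire property, one of $C$ and $\neg C$ is meager in some non-empty open subset of $F$.
\end{proof}

\section{Wadge theory: closure and type}\label{section_closure}

\subsection{Closure properties of good classes}\label{subsection_closure}

The following theorem says that membership in a good class survives an enlargement of the ambient space.

\begin{theorem}[Carroy, Medini, M\"uller]\label{theorem_closure}
Let $\bG$ be good, let $Z\subseteq W$ be zero-dimensional Polish spaces, and let $A\subseteq Z$. If $[Z,A]\subseteq\bG$, then $[W,A]\subseteq\bG$.
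\end{theorem}
\begin{proof}
Suppose that $\bG$ is a minimal good class for which this fails, as witnessed by $Z$, $W$ and $A$. Note that $A\in\bS(W)$, since $A$ is a Borel preimage of a generator of $\bG$. By Theorem \ref{theorem_uniform}, there is a uniform pair $(K,C)$ of class $\bGc$. By Wadge's Lemma, there is a reduction $f$ of $(K,C)$ to $(W,A)$. The $\bP^0_2$ set $G=f^{-1}[Z]$ contains $C$, so it is non-empty. Since $f\re G$ reduces $(G,C)$ to $(Z,A)$, we have $[G,C]\subseteq\Delta(\bG)$.

By Lemma \ref{lemma_somewhere}, there is an open $V\subseteq K$ meeting $G$ such that $(V\cap G,C)$ is uniform. Its class $\bL$ is in $\Pred(\bG)$ by Theorem \ref{theorem_uniform}. If $\bL$ is good, then $[V,C]\subseteq\bL$ by the minimality of $\bG$, because $C\cap V\subseteq V\cap G$. If $\bL$ is not good, then $C\cap V\in\BB(V\cap G)$ by Lemma \ref{lemma_good}. As $V\cap G\in\bP^0_2(V)$, it follows that $C\cap V\in\BB(V)$, so $[V,C]\subseteq\BB(\omega^\omega)$. In both cases $[V,C]\subseteq\bG$. But $[V,C]=\bGc$ by uniformity, a contradiction.
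\end{proof}

\begin{corollary}\label{corollary_invariance}
Let $\bG$ be good, let $Z$ and $W$ be zero-dimensional Polish spaces, and let $A\subseteq Z$ and $B\subseteq W$ be homeomorphic. If $[Z,A]\subseteq\bG$, then $[W,B]\subseteq\bG$. If $[Z,A]=\bG$, then $[W,B]=\bG$.
\end{corollary}
\begin{proof}
We can assume that $A\neq\varnothing$. By Lavrentiev's theorem \cite[Theorem 3.9]{kechris}, a homeomorphism from $A$ to $B$ extends to one between $\bP^0_2$ sets $G\subseteq Z$ and $H\subseteq W$. If $[Z,A]\subseteq\bG$, then $[H,B]=[G,A]\subseteq\bG$, so $[W,B]\subseteq\bG$ by Theorem \ref{theorem_closure}. If moreover $[W,B]\neq\bG$, then $[W,B]\subseteq\bGc$. The first statement, applied to $\bGc$, then gives $[Z,A]\subseteq\bGc$, so $[Z,A]\neq\bG$.
\end{proof}

\subsection{Type and the separation property}\label{subsection_type}

We now determine which good classes are meagerly generated. For $s\in\omega^{<\omega}$, set
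$$
K_s=\{s\conc 0\conc y:y\in(\omega\setminus\{0\})^\omega\}\subseteq\Ne_s.
$$
These are pairwise disjoint, closed, nowhere dense copies of $\omega^\omega$. Given Wadge classes $\bL_k$ for $k\in\omega$, choose $E_s\subseteq K_s$ with $[K_s,E_s]=\bL_{|s|}$. We will call
$$
M=\bigcup_{s\in\omega^{<\omega}}E_s
$$
a \emph{mixture} of the $\bL_k$. It is meager, and $[K_s,M]=\bL_{|s|}$ for each $s$. Every non-empty open set contains, for all large enough $k$, some $K_s$ with $|s|=k$.

\begin{theorem}\label{theorem_positive}
Let $\bG$ be a good class that is not meagerly generated. Then $\ell(\bG)=1$, $t(\bG)\in\{1,2\}$, and $\bG$ has the separation property.
\end{theorem}
\begin{proof}
Let $M$ be a mixture with $\bL_k=\bG$ for all $k$. It is in $\bS(\omega^\omega)$, being a Borel preimage of a generator of $\bG$. Since $\bG\subseteq[V,M]$ for every non-empty open $V$, we must have $M\notin\bG$: otherwise $(\omega^\omega,M)$ would witness that $\bG$ is meagerly generated. On the other hand, the partition of $\omega^\omega$ into the sets $K_s$ and the complement of their union shows that $M\in\PU_2(\bG)$. So $\ell(\bG)=1$.

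By Wadge's Lemma, every $A\in\bGc$ reduces to $M$. Pulling back the $K_s$ along a reduction, we obtain the following statement.
\begin{itemize}
\item[$(\ast)$] Every $A\in\bGc$ is covered by countably many closed sets $F$ such that $[F,A]\subseteq\Delta(\bG)$.
\end{itemize}

To prove separation, let $A_0,A_1\in\bG$ be disjoint. Applying $(\ast)$ to $\neg A_0$ and $\neg A_1$, which together cover $\omega^\omega$, we get closed sets $F_n$ that cover $\omega^\omega$ and sets $D_n\in\{A_0,\neg A_1\}$ such that $[F_n,D_n]\subseteq\Delta(\bG)$. Let $D$ agree with $D_n$ on $F_n\setminus\bigcup_{k<n}F_k$ for each $n$. Then $A_0\subseteq D\subseteq\neg A_1$, and $D\in\PU_1(\bG)\cap\PU_1(\bGc)=\Delta(\bG)$.

To compute the type, fix $A\in\bGc\setminus\bG$. By $(\ast)$ and Lemma \ref{lemma_somewhere}, there is a countable family $\FF$ of closed sets covering $A$ such that $(F,A)$ is uniform and $[F,A]\subseteq\Delta(\bG)$ for each $F\in\FF$. By Theorem \ref{theorem_uniform}, the classes $[F,A]$ and their duals belong to $\Pred(\bG)$. By Lemma \ref{lemma_type}, it suffices to show that they are cofinal. If not, then Wadge's Lemma gives $\bL\in\Pred(\bG)$ such that all of them are contained in both $\bL$ and $\bLc$. By Theorem \ref{theorem_uniform}, we can assume that $\bL$ is meagerly generated. Then Lemma \ref{lemma_gluing} yields $A\in\bL\subseteq\bG$, a contradiction.
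\end{proof}

\begin{theorem}\label{theorem_negative}
Let $\bG$ be a good class with $\ell(\bG)=1$ and $t(\bG)\in\{1,2\}$. If $\bG$ is meagerly generated, then $\bG$ does not have the separation property, and $\bGc$ is not meagerly generated.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma_type}, there is a countable cofinal subset of $\Pred(\bG)$ that is closed under duality. List it as $(\bL_k:k\in\omega)$, with each member repeated infinitely often. Let $M$ be a mixture of the $\bL_k$, and set $M'=(\bigcup_sK_s)\setminus M$. By Lemma \ref{lemma_gluing}, both $M$ and $M'$ are in $\bG$.

Suppose that $M\subseteq D\subseteq\neg M'$ for some $D\in\Delta(\bG)$. Then $D$ agrees with $M$ on each $K_s$, so $[V,D]$ contains every $\bL_k$ whenever $V$ is non-empty and open. Choose $V$ such that $(V,D)$ is uniform. Then $[V,D]\in\Pred(\bG)$ by Theorem \ref{theorem_uniform}, so $[V,D]\subseteq\bL_k$ for some $k$. Since $\bLc_k$ also occurs in the list, $\bLc_k\subseteq[V,D]\subseteq\bL_k$, which is impossible.

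So there is no such $D$, and the separation property fails. In particular $D=M$ does not work, so $M\notin\bGc$. Since every $\bL_k\subseteq\bGc$, Lemma \ref{lemma_gluing} shows that $\bGc$ is not meagerly generated.
\end{proof}

\section{Zero-dimensional homogeneous spaces}\label{section_homogeneous}

\subsection{Uniqueness}\label{subsection_steel}

Given a good class $\bG$, we will say that $A\subseteq 2^\omega$ is a \emph{$\bG$-model} if $(2^\omega,A)$ is a uniform pair of class $\bG$. Models are dense in $2^\omega$, and the complement of a $\bG$-model is a $\bGc$-model. The two results of this subsection are versions of results from \cite{steel}, where the first is credited to Harrington. We include proofs in order to be self-contained.

\begin{lemma}[Harrington]\label{lemma_injective}
Let $\bG$ be good, and let $(2^\omega,A)$ and $(W,B)$ be pairs of class $\bG$. Then there is an injective reduction of $(2^\omega,A)$ to $(W,B)$.
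\end{lemma}
\begin{proof}
Let $Z=\{0,1,a,b\}^\omega$, where $a$ and $b$ are two new symbols. Let $G$ be the $\bP^0_2$ set of sequences with infinitely many entries in $\{0,1\}$, and let $\varphi:G\longrightarrow 2^\omega$ be the continuous function that deletes all occurrences of $a$ and $b$. Let $Q$ be the countable set of sequences that are eventually $a$, and set $A^\ast=\varphi^{-1}[A]\cup Q$. Theorem \ref{theorem_closure} gives
$$
[Z\setminus Q,A^\ast]=[Z\setminus Q,\varphi^{-1}[A]]\subseteq\bG.
$$
Since $\neg A^\ast\subseteq Z\setminus Q$, a second application gives $[Z,\neg A^\ast]\subseteq\bGc$. So there is a reduction $f$ of $(Z,A^\ast)$ to $(W,B)$.

For every finite sequence $u$, we have $u\conc aaa\ldots\in A^\ast$ and $u\conc bbb\ldots\notin A^\ast$. So $f$ takes different values at these points, and there is $k=k(u)$ such that $f[\Ne_{u\conc a^k}]$ and $f[\Ne_{u\conc b^k}]$ are disjoint. Define $u_s$ for $s\in 2^{<\omega}$ by
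$$
u_\varnothing=\varnothing,\qquad u_{s\conc 0}=u_s\conc a^{k(u_s)}\conc 0,\qquad u_{s\conc 1}=u_s\conc b^{k(u_s)}\conc 1,
$$
and set $e(x)=\bigcup_{n\in\omega}u_{x\re n}$. Then $e:2^\omega\longrightarrow G$ is continuous and $\varphi(e(x))=x$ for all $x$, so $f\circ e$ is a reduction of $(2^\omega,A)$ to $(W,B)$. It is injective by the choice of the $k(u_s)$.
\end{proof}

Given $A,B\subseteq 2^\omega$, a \emph{partial isomorphism} is a homeomorphism $p$ between closed nowhere dense subsets of $2^\omega$ (possibly empty) such that $x\in A$ iff $p(x)\in B$ for all $x\in\dom(p)$. We identify functions with their graphs. Claim 1 below uses the extension technique of Knaster and Reichbach \cite{knaster_reichbach}.

\begin{theorem}[Steel]\label{theorem_steel}
Let $\bG$ be good, and let $A$ and $B$ be meager $\bG$-models. Then every partial isomorphism extends to a homeomorphism $h:2^\omega\longrightarrow 2^\omega$ with $h[A]=B$.
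\end{theorem}
\begin{proof}
Let $d$ be the usual metric on $2^\omega$.

\smallskip

\noindent\textbf{Claim 1.} Let $U$ and $V$ be non-empty clopen sets, let $p\subseteq U\times V$ be a partial isomorphism, and let $F\subseteq U$ be closed and nowhere dense. Then $p$ extends to a partial isomorphism $q\subseteq U\times V$ with $F\subseteq\dom(q)$.

\noindent\textit{Proof of Claim 1.} It suffices to extend $p$ to an injective reduction $j$ of $(U,A)$ to $(V,B)$. Indeed, $j$ is then an embedding, so it maps closed nowhere dense sets to closed nowhere dense sets, and $q=j\re(F\cup\dom(p))$ works.

If $p=\varnothing$, use Lemma \ref{lemma_injective}. Otherwise, $U\setminus\dom(p)$ is open and not compact, so it is partitioned by infinitely many basic clopen sets $U_n$. Necessarily $\diam(U_n)\to 0$. Let $x_n$ be a point of $\dom(p)$ closest to $U_n$. Since $\ran(p)$ is closed and nowhere dense, we can recursively choose pairwise disjoint non-empty clopen sets $V_n\subseteq V\setminus\ran(p)$ such that $V_n$ lies within distance $2^{-n}$ of $p(x_n)$. By Lemma \ref{lemma_injective}, there are injective reductions $j_n$ of $(U_n,A)$ to $(V_n,B)$. Set $j=p\cup\bigcup_{n\in\omega}j_n$.

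Only continuity at points $x\in\dom(p)$ needs checking. Suppose that $z_k\to x$, where $z_k\in U_{n_k}$. Then $n_k\to\infty$, and $d(x_{n_k},z_k)\leq d(x,z_k)+\diam(U_{n_k})$, so $x_{n_k}\to x$. Since $d(j(z_k),p(x_{n_k}))\leq 2^{-n_k}$, it follows that $j(z_k)\to p(x)$. $\blacksquare$

\smallskip

An \emph{approximation} consists of a partial isomorphism $p$ and a set
$$
R=\bigcup_{i<m}(U_i\times V_i)\supseteq p,
$$
where $(U_i:i<m)$ and $(V_i:i<m)$ are partitions of $2^\omega$ into non-empty clopen sets.

\smallskip

\noindent\textbf{Claim 2.} Let $(p,R)$ be an approximation, let $F\subseteq 2^\omega$ be closed and nowhere dense, and let $\varepsilon>0$. Then there is an approximation $(p',R')$ such that $p\subseteq p'$, $R'\subseteq R$, $F\subseteq\dom(p')$, and all horizontal sections of $R'$ have diameter less than $\varepsilon$.

\noindent\textit{Proof of Claim 2.} We treat each rectangle $U\times V$ of $R$ separately. By Claim 1, extend $p\re U$ to a partial isomorphism $q\subseteq U\times V$ whose domain contains $F\cap U$. Partition $U$ into finitely many non-empty clopen sets $U'_i$ of diameter less than $\varepsilon$. The sets $q[U'_i]$ are pairwise disjoint, compact and nowhere dense, so $V$ can be partitioned into non-empty clopen sets $V'_i\supseteq q[U'_i]$. Replace $p\re U$ by $q$, and $U\times V$ by $\bigcup_i(U'_i\times V'_i)$. $\blacksquare$

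\smallskip

Start with the given partial isomorphism $p_0$ and $R_0=2^\omega\times 2^\omega$. Apply Claim 2 and its mirror image alternately. Since $A$ and $B$ are meager, we obtain approximations $(p_n,R_n)$ such that the $p_n$ increase, the $R_n$ decrease, the diameters of the horizontal and vertical sections of $R_n$ tend to $0$, and
$$
A\subseteq\bigcup_{n\in\omega}\dom(p_n),\qquad B\subseteq\bigcup_{n\in\omega}\ran(p_n).
$$
Every section of the compact set $h=\bigcap_{n\in\omega}R_n$ is a singleton, so $h$ is a homeomorphism of $2^\omega$. It extends every $p_n$, hence $h[A]\subseteq B$ and $h^{-1}[B]\subseteq A$.
\end{proof}

\subsection{Homogeneous spaces versus models}\label{subsection_models}

The next lemma says that a homogeneous space is no more complicated than any of its open pieces.

\begin{lemma}\label{lemma_local}
Let $(Z,X)$ be a pair such that $X$ is homogeneous, and let $V\subseteq Z$ be an open set that meets $X$. Then there is a pair $(W,A)$ with $A\approx X$ and $[W,A]\subseteq[V,X]$.
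\end{lemma}
\begin{proof}
By homogeneity, every point of $X$ has a clopen neighborhood in $X$ that is homeomorphic to an open subset of $X\cap V$. Taking a countable subcover and making it disjoint, we see that $X$ is homeomorphic to a countable topological sum $A=\bigoplus_n(X\cap O_n)$, where each $O_n\subseteq V$ is non-empty and open. Set $W=\bigoplus_nO_n$. The natural map $W\longrightarrow V$ reduces $(W,A)$ to $(V,X)$.
\end{proof}

\begin{proposition}\label{proposition_models}
Let $\bG$ be good.
\begin{enumerate}
\item Every zero-dimensional homogeneous space of exact complexity $\bG$ is homeomorphic to a $\bG$-model that is meager or comeager in $2^\omega$.
\item Every meager (respectively comeager) $\bG$-model is a homogeneous meager (respectively Baire) space of exact complexity $\bG$.
\item A meager $\bG$-model exists iff $\bG$ is meagerly generated.
\end{enumerate}
\end{proposition}
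\begin{proof}
Note that if $(K,A)$ is a uniform pair of class $\bG$ and $K$ is compact, then $K\approx 2^\omega$. Indeed, an isolated point of $K$ would make $\bG$ equal to $\{\varnothing\}$ or $\{\omega^\omega\}$.

(1) Embed the given space $X$ in $2^\omega$, and let $K$ be its closure. By Corollary \ref{corollary_invariance}, $[K,X]=\bG$. Given a non-empty open $V\subseteq K$, take $(W,A)$ as in Lemma \ref{lemma_local}. The same corollary gives $\bG=[W,A]\subseteq[V,X]$. So $(K,X)$ is uniform, and $K\approx 2^\omega$. If $X$ is not comeager in $K$, then by the Baire property it is meager in some non-empty open $V\subseteq K$. As $X$ is dense, $X\cap V$ is a non-empty meager open subspace of $X$. By homogeneity, countably many such subspaces cover $X$. So $X$ is meager in itself, hence in $K$.

(2) Let $A$ be such a model. It has exact complexity $\bG$ by Corollary \ref{corollary_invariance}, and the claim about category holds because $A$ is dense. Given $x,y\in A$, apply Theorem \ref{theorem_steel} to the partial isomorphism $\{(x,y)\}$, taking both models to be $A$ if $A$ is meager, and $\neg A$ if $A$ is comeager. The resulting homeomorphism of $2^\omega$ preserves $A$ and sends $x$ to $y$.

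(3) One implication is trivial. For the other, let $(Z,A)$ be a uniform pair of class $\bG$ with $A$ meager in $Z$. Embed $Z$ in $2^\omega$, and let $K$ be its closure. For every non-empty open $V\subseteq K$ we have $[V\cap Z,A]=\bG$, hence $[V,A]=\bG$ by Theorem \ref{theorem_closure}. So $(K,A)$ is uniform, $K\approx 2^\omega$, and $A$ is meager in $K$.
\end{proof}

\subsection{The classification}\label{subsection_classification}

It only remains to assemble the pieces.

\begin{proof}[Proof of Theorem \ref{theorem_main}]
By Proposition \ref{proposition_models}, the spaces to be classified are, up to homeomorphism, the meager $\bG$-models and the comeager $\bG$-models. The former are meager spaces and the latter are Baire spaces, so no model of one kind is homeomorphic to a model of the other. Any two meager $\bG$-models are homeomorphic by Theorem \ref{theorem_steel}. The same holds for comeager $\bG$-models, by applying that theorem to their complements. So there is at most one space of each kind. By Proposition \ref{proposition_models}(3), the meager one exists iff $\bG$ is meagerly generated, and the Baire one exists iff $\bGc$ is meagerly generated.

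The hypothesis of (1) is invariant under duality. So in this case both $\bG$ and $\bGc$ are meagerly generated, by Theorem \ref{theorem_positive}.

Now assume that $\ell(\bG)=1$ and $t(\bG)\in\{1,2\}$. By Theorems \ref{theorem_uniform} and \ref{theorem_negative}, exactly one of $\bG$ and $\bGc$ is meagerly generated. By Theorems \ref{theorem_positive} and \ref{theorem_negative}, it is $\bG$ precisely when $\bG$ lacks the separation property. This proves (2).
\end{proof}

The same lemmas show that nothing is lost by considering only good classes. This was first proved in \cite[Theorem 14.4]{cmm_homogeneous}.

\begin{proposition}[Carroy, Medini, M\"uller]
Let $X\in\bS(\omega^\omega)$ be homogeneous, and assume that $X$ is not homeomorphic to a member of $\Delta(\Diff_\omega(\bS^0_2))$. Then $[\omega^\omega,X]$ is good.
\end{proposition}
\begin{proof}
Let $Z$ be the closure of $X$, and choose a non-empty open $V\subseteq Z$ such that $(V,X)$ is uniform. Its class $\bG$ is in $\NN$. Take $(W,A)$ as in Lemma \ref{lemma_local}, with $W$ closed in $\omega^\omega$. If $\bG$ were not good, then Lemma \ref{lemma_good} would give $A\in\BB(W)\subseteq\BB(\omega^\omega)$, contrary to the assumption on $X$. So $\bG$ is good, and Corollary \ref{corollary_invariance} gives $[\omega^\omega,X]\subseteq\bG$. The reverse inclusion holds because $\bG=[V,X]$.
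\end{proof}

\section*{List of symbols and terminology}

\begin{itemize}
\item[\S\ref{subsection_terminology}:] $\neg A$, reduction, class $[Z,A]$, Wadge class, $\bGc$, $\Delta(\bG)$, separation property.
\item[\S\ref{subsection_determinacy}:] nice topological pointclass, pair.
\item[\S\ref{subsection_level}:] $\PU_\xi(\bG)$, $\ell(\bG)$, $\NN$, good, exact complexity, $\BB(Z)$, $\Pred(\bG)$, $t(\bG)$.
\item[\S\ref{subsection_uniform}:] uniform, meagerly generated.
\item[\S\ref{subsection_type}:] $K_s$, mixture.
\item[\S\ref{subsection_steel}:] $\bG$-model, partial isomorphism.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{andretta_martin} A. Andretta, D. A. Martin. Borel-Wadge degrees. \emph{Fund. Math.} 177 (2003), 175--192.

\bibitem{cmm_homogeneous} R. Carroy, A. Medini, S. M\"uller. Every zero-dimensional homogeneous space is strongly homogeneous under determinacy. \emph{J. Math. Log.} 20 (2020), 2050015.

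\bibitem{cmm_constructing} R. Carroy, A. Medini, S. M\"uller. Constructing Wadge classes. \emph{Bull. Symb. Log.} 28 (2022), 207--257.

\bibitem{duparc} J. Duparc. Wadge hierarchy and Veblen hierarchy. Part I: Borel sets of finite rank. \emph{J. Symbolic Logic} 66 (2001), 56--86.

\bibitem{van_engelen} F. van Engelen. \emph{Homogeneous zero-dimensional absolute Borel sets.} CWI Tract 27, Centrum voor Wiskunde en Informatica, Amsterdam, 1986.

\bibitem{kechris} A. S. Kechris. \emph{Classical descriptive set theory.} Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{kihara_montalban} T. Kihara, A. Montalb\'an. On the structure of the Wadge degrees of bqo-valued Borel functions. arXiv:1705.07802.

\bibitem{knaster_reichbach} B. Knaster, M. Reichbach. Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies. \emph{Fund. Math.} 40 (1953), 180--193.

\bibitem{louveau} A. Louveau. Some results in the Wadge hierarchy of Borel sets. In \emph{Cabal Seminar 79--81}, Lecture Notes in Math. 1019, Springer, Berlin, 1983, 28--55.

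\bibitem{medini} A. Medini. A complete classification of the zero-dimensional homogeneous spaces under determinacy. arXiv:2312.10735, version dated October 22, 2025.

\bibitem{medini_vidnyanszky} A. Medini, Z. Vidny\'anszky. Zero-dimensional $\sigma$-homogeneous spaces. arXiv:2107.07747.

\bibitem{steel} J. R. Steel. Analytic sets and Borel isomorphisms. \emph{Fund. Math.} 108 (1980), 83--88.

\bibitem{van_wesep} R. Van Wesep. Wadge degrees and descriptive set theory. In \emph{Cabal Seminar 76--77}, Lecture Notes in Math. 689, Springer, Berlin, 1978, 151--170.

\end{thebibliography}

\end{document}
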